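\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[T1]{fontenc}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\vb}{\overline{\vartheta}}
\newcommand{\eps}{\varepsilon}

\title{Persistence and optimal smoothness for the extinction time of
non-Markovian self-similar processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
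Let $\T$ be the extinction time of a positive self-similar Markov process
time-changed by the inverse of an increasing one. With no further hypothesis on
either process, we give necessary and sufficient conditions for $\T$ to have a
persistence exponent and for its tail to be regularly varying. A regularly
varying tail always determines the asymptotics of the density and of its
derivatives of every order below an explicit index $\N$, and this range is
optimal. When $\N$ is finite, we show that the loss of smoothness at order
$\lceil\N\rceil-1$ always occurs, and at exactly one point. This sharpens the
main theorem of Loeffen, Patie and Savov, and the results on densities also
improve those known for exponential functionals of L\'evy processes.
Subdiffusive Bessel processes serve as an illustration.
\end{abstract}

\section{Introduction and main results}

We study the tail and the density of the extinction time
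\[
\T=\inf\{t>0;\ \X_t\le0\},\qquad\text{where }\X_t=X_{\lambda_t},\quad
\lambda_t=\inf\{s>0;\ \chi_s>t\}.
\]
Here $X$ is a positive self-similar Markov process of index $\alpha>0$, started
at $x>0$ and absorbed at $0$, and $\chi$ is an independent increasing
self-similar Markov process of index $\beta>0$ started at $0$. Each jump of
$\chi$ freezes $\X$ for a while. There are thus two ways to survive for a long
time: $X$ may climb high, or $\X$ may be caught in a long trap.

Loeffen, Patie and Savov \cite[Theorem 1.1]{LPS} computed the Mellin transform of
$\T$ and gave a lower bound on the smoothness of its density. They proved that
the tail decays as a power when climbing strictly dominates trapping and a
non-lattice Cram\'er condition with finite mean holds. Under additional moment
and non-lattice conditions they also treated derivatives of the density. Without
time change, $\T$ is an exponential functional of a L\'evy process, see
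\cite{MS} for a survey. In that case Patie and Savov \cite[Theorem 2.11]{PS}
found the persistence exponent and, under the same additional conditions, the
asymptotics of the derivatives. Arista and Rivero \cite{AR} showed that the tail
is regularly varying if and only if that of the exponential of the supremum of
the L\'evy process is, and they remark that their results do not seem to carry
over to the density. Our purpose is to remove the additional hypotheses and to
replace sufficient conditions by necessary and sufficient ones.

By Lamperti's representation \cite{Lamperti}, $X^\alpha$ is a time change of
$x^\alpha e^{\xi}$, where $\xi$ is a L\'evy process with killing rate $q\ge0$,
L\'evy measure $\Pi$ and exponent $\Psi(z)=\log\E[e^{z\xi_1}]$. We write its
Wiener--Hopf factorization as
\[
\Psi(z)=-\phi_+(-z)\phi_-(z),\qquad z\in i\R,
\]
where $\phi_\pm$ are Bernstein functions. In the same way, $\chi^\beta$
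corresponds to a subordinator with Laplace exponent
\[
\phi(z)=\dd z+\int_0^\infty(1-e^{-zy})\vartheta(dy)
=z\Big(\dd+\int_0^\infty e^{-zy}\vb(y)dy\Big),\qquad \vb(y)=\vartheta(y,\infty).
\]
Our $\Psi$ and $\phi$ are the functions $\Psi_\alpha$ and $\phi_\beta$ of
\cite{LPS}. We keep only the assumptions that define the model there, namely
$\phi_+(0)>0$, $\phi'(0^+)<\infty$ and $\phi(\infty)=\infty$. The Markovian case
is $\beta=1$, $\phi(z)=z$. The two ways of surviving have the exponents
\[
\fc=\sup\{a\ge0;\ \Psi(a)\le0\},\qquad
\fa=\sup\Big\{a\ge0;\ \int_1^\infty e^{ay}\vartheta(dy)<\infty\Big\},
\]
and we put $\gamma=\fa\wedge\fc\in[0,\infty]$.

Next, set $\N=\N_\Psi+\N_\phi$, where $\N_\phi=\vartheta(0,\infty)/\dd$ (infinite
if $\dd=0$) and
\[
\N_\Psi=\frac{q+\Pi(\R)}{\delta}\quad\text{if $\xi$ is a possibly killed
compound Poisson process with drift $-\delta<0$,}
\]
with $\Pi=0$ allowed, while $\N_\Psi=\infty$ otherwise. In \cite{LPS,PS} this
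index is expressed through $\phi_\pm$. If $\N=0$ then $\T$ is deterministic, and
we leave this case aside. Our first result concerns smoothness.

\begin{theo}\label{thm1}
The variable $\T$ has a density $f$, which is infinitely differentiable on
$(0,\infty)$ if $\N=\infty$. If $\N<\infty$, put
$t_*=(x^\alpha\dd/\delta)^{1/\beta}$. Then the following holds.
\begin{enumerate}[1)]
\item $f$ is of class $\mathtt C^{\lceil\N\rceil-1}$ on
$(0,\infty)\setminus\{t_*\}$ and, if $\N>1$, of class
$\mathtt C^{\lceil\N\rceil-2}$ on $(0,\infty)$.
\item No version of $f$ is of class $\mathtt C^{\lceil\N\rceil-1}$ in a
neighbourhood of $t_*$.
\item If $\gamma>0$ and $y_1$ is an atom of $\Pi+\vartheta$, then $f$ is not of
class $\mathtt C^{\lceil\N\rceil}$ in any neighbourhood of $t_*e^{y_1/\beta}$.
\end{enumerate}
\end{theo}

The global $\mathtt C^{\lceil\N\rceil-2}$ property is the one obtained in
\cite{LPS}. Item 2) shows that it can never be improved.

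To describe the tail, let $S=\sup_t\xi_t$, and let $U_0,U_1,\dots$ be independent
of each other and of $S$, with laws
\[
\P(U_j\in dy)=\frac{j}{\phi(j)}\,e^{-jy}\big(\dd\,\delta_0(dy)+\vb(y)dy\big),
\qquad y\ge0,
\]
where $0/\phi(0)=1/\phi'(0^+)$. Thus $U_0$ is the stationary overshoot of the
subordinator. When $\gamma<\infty$ we set
\[
r=\max(1,\lceil\gamma\rceil),\qquad U=U_0+\dots+U_{r-1},\qquad H=S+U.
\]
For a Bernstein function $\varphi$, we denote by $W_\varphi$ the Bernstein-gamma
function of \cite{PS}, which satisfies $W_\varphi(w+1)=\varphi(w)W_\varphi(w)$
and $W_\varphi(1)=1$. Our main result is as follows.

\begin{theo}\label{thm2}
\begin{enumerate}[1)]
\item The persistence exponent $\lim_{t\to\infty}-\log\P_x(\T>t)/\log t$ exists in
$[0,\infty]$ if and only if $\fc\le\fa$ or $y^{-1}\log\int_y^\infty\vb(u)du$
converges as $y\to\infty$. It then equals $\beta\gamma$.
\item The function $t\mapsto\P_x(\T>t)$ is regularly varying at infinity if and
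only if $\gamma<\infty$ and $t\mapsto\P(e^H>t)$ is regularly varying. The index
is then $-\beta\gamma$ and
\begin{equation}\label{eq:tail}
\P_x(\T>t)\sim x^{\alpha\gamma}\,
\frac{W_\phi(r)\Gamma(r-\gamma)}{\Gamma(r)W_\phi(r-\gamma)}\,
\frac{\Gamma(1+\gamma)W_{\phi_+}(1-\gamma)}{W_{\phi_-}(1+\gamma)}\;
\P(H>\beta\log t),
\end{equation}
where $\Gamma(0)/W_\phi(0)$ is read as $\phi'(0^+)$.
\item Whenever $\P_x(\T>t)$ is regularly varying, we have, for every integer
$0\le n<\N$,
\begin{equation}\label{eq:der}
\lim_{t\to\infty}\frac{t^{n+1}f^{(n)}(t)}{\P_x(\T>t)}
=(-1)^n\beta\gamma(\beta\gamma+1)\cdots(\beta\gamma+n).
\end{equation}
\end{enumerate}
\end{theo}

\begin{rem}
The asymptotics of derivatives in \cite{LPS} require $0<\fc<\fa$, $\Psi(\fc)=0$,
$\Psi''(\fc^-)<\infty$, a non-lattice $\xi$, $\N_\Psi>1$ and, if $\N_\Psi=\infty$,
a polynomial lower bound on $|\Psi(\fc+ib)|$. They reach at most the order
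$\lceil\N\rceil-2$. None of these conditions is needed in \eqref{eq:der}, which
reaches the order $\lceil\N\rceil-1$. This is optimal. Indeed, if $\N<\infty$,
$\gamma>0$ and the atoms of $\vartheta$ are dense, then by Theorem \ref{thm1} the
density is nowhere $\mathtt C^{\lceil\N\rceil}$ on $(t_*,\infty)$.
\end{rem}

\begin{rem}\label{rem:Z}
In view of \cite{AR}, one might expect item 2) to hold with $S+U_0$ in place of
$H$. The proof shows that this is true, with $r=1$ in \eqref{eq:tail}, under the
condition
\begin{equation}\label{eq:Z}
\phi(j-\gamma+ib)\ne0\quad\text{for all $b\in\R$ and all integers }1\le j<\gamma,
\end{equation}
which is void if $\gamma\le1$. It is false in general. Take $\xi_t=-t$ and
$\vb(y)=\mathbb I_{\{y<l\}}+e^{-2y}(2+\cos y)$, so that $S=0$ and $\gamma=r=2$. As
$l$ increases, $\int_0^\infty e^{(1+i)y}\vb(y)dy$ spirals out to infinity. Choose
$l$ so that it is a negative number, and call this number $-\dd$. Then
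$\E[e^{(2\pm i)U_1}]=0$. For $y>l$, the function $e^{2y}\P(U_0>y)$ is a positive
constant plus a non-zero combination of $e^{\pm iy}$. Hence $\P(e^{U_0}>t)$ is not
regularly varying, whereas, by dominated convergence, $e^{2y}\P(U_0+U_1>y)$ has a
positive limit. So $\P_x(\T>t)$ is regularly varying.
\end{rem}

We now express the criterion in terms of the characteristics. We call $\T$
\emph{persistent} if $t^\theta\P_x(\T>t)$ has a limit in $(0,\infty)$ for some
$\theta>0$. By Theorem \ref{thm2}, this forces $0<\gamma<\infty$ and
$\theta=\beta\gamma$. We call $\xi$ \emph{lattice} if it lives on $\tau\mathbb Z$
for some $\tau>0$. Note that $\Psi(\gamma)\le0$, and put
\[
m(y)=\dd+\int_0^ye^{\gamma u}\vb(u)du,\qquad
C_x=x^\alpha\,\E_x\big[\T^{\beta(\gamma-1)}\big].
\]

\begin{theo}\label{thm3}
Let $0<\gamma<\infty$. Then $C_x<\infty$ and the following holds.
\begin{enumerate}[1)]
\item Suppose that $\Psi(\gamma)=0$, $\Psi'(\gamma^-)<\infty$ and $\xi$ is not
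lattice. Then $\P_x(\T>t)$ is regularly varying if and only if
$m(y+1)\sim m(y)$ as $y\to\infty$, and in that case
\begin{equation}\label{eq:cramer}
\P_x(\T>t)\sim\frac{C_x}{\Psi'(\gamma^-)}\,t^{-\beta\gamma}\,m(\beta\log t).
\end{equation}
\item Suppose that $\fa<\fc$. Then $\P_x(\T>t)$ is regularly varying if and only
if $\P(e^U>t)$ is. Regular variation of $\vb(\log t)$ is sufficient, it is
necessary under \eqref{eq:Z}, and it yields
\begin{equation}\label{eq:trap}
\P_x(\T>t)\sim\frac{C_x}{|\Psi(\gamma)|}\,\vb(\beta\log t).
\end{equation}
\item If $\Psi(\gamma)<0$, then $\T$ is persistent if and only if
$e^{\gamma y}\P(U>y)$ has a limit in $(0,\infty)$. Under \eqref{eq:Z}, this means
that $e^{\gamma y}\vb(y)$ has such a limit.
\item If $\Psi(\gamma)=0$ and at least one of $\Psi'(\gamma^-)$ and $m(\infty)$ is
finite, then $\T$ is persistent if and only if both are finite and $\xi$ is not
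lattice.
\end{enumerate}
\end{theo}

\begin{rem}
The case $\fc<\fa$ of item 1) is the tail estimate of \cite{LPS}. In the arXiv
version of that paper the constant is written with $\E_x[\T^{\beta\fc}]$, which is
infinite, and \eqref{eq:cramer} gives its value. For $\phi(z)=z$ one recovers the
estimate of Rivero \cite{Rivero}. A truncated moment similar to $m$ appears in
the work of Damek and Ko{\l}odziejek \cite{DK} on critical perpetuities, where
regular variation of the input is assumed.
\end{rem}

\begin{rem}
Items 3) and 4) leave out one case, namely $\Psi(\gamma)=0$ with
$\Psi'(\gamma^-)=m(\infty)=\infty$. There, Theorem \ref{thm2} still gives an exact
criterion for persistence, the convergence of $e^{\gamma y}\P(H>y)$ to a positive
finite limit, but we have not reduced it further. Persistence does occur in this
case: if $\Psi(z)=-z\sqrt{1-z}$ and $\phi(z)=z/\sqrt{1+z}$, then $\gamma=1$ and
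$H$ is a standard exponential variable.
\end{rem}

The proofs are in Section \ref{sec:proof}, and we close this section with an
example. Let $X$ be a Bessel process of dimension $2-2\nu$, $\nu>0$, and let
$\chi$ be a standard $\beta$-stable subordinator, $0<\beta<1$. Then $\alpha=2$,
$\Psi(z)=2z(z-\nu)$, $\dd=0$ and
$\vb(y)=(e^{y/\beta}-1)^{-\beta}/\Gamma(1-\beta)$. Hence $\fc=\nu$, $\fa=1$ and
$\N=\infty$. Theorem \ref{thm3} gives
\[
\P_x(\T>t)\sim
\begin{cases}
\dfrac{(x^2/2)^\nu\,\Gamma(1-\nu)}{\Gamma(1+\nu)\Gamma(1-\beta\nu)}\,t^{-\beta\nu}
&\text{if }\nu<1,\\[3mm]
\dfrac{\beta x^2}{2\Gamma(1-\beta)}\,t^{-\beta}\log t&\text{if }\nu=1,\\[3mm]
\dfrac{x^2}{2(\nu-1)\Gamma(1-\beta)}\,t^{-\beta}&\text{if }\nu>1,
\end{cases}
\]
and \eqref{eq:der} holds for all $n$. Only the first regime falls within the
scope of \cite{LPS}.

\section{Proofs}\label{sec:proof}

For a real random variable $A$ we write $\M_A(z)=\E[e^{zA}]$ and
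$\overline A(y)=\P(A>y)$. We call $\sup\{a\ge0;\ \M_A(a)<\infty\}$ the abscissa
of $A$. It equals $\liminf_{y\to\infty}-y^{-1}\log\overline A(y)$. The terms of a
sum of random variables are independent, and $c,C$ are positive constants that
may change from line to line. We work with
\[
L=\log(x^{-\alpha}\T^\beta),\qquad\M=\M_L.
\]
We use the following published results.
\begin{enumerate}[(a)]
\item For a non-zero Bernstein function $\varphi$ and $\Re w>0$,
\begin{equation}\label{eq:W}
W_\varphi(w)=\lim_{n\to\infty}\varphi(n)^{w-1}
\prod_{j=0}^{n-1}\frac{\varphi(j+1)}{\varphi(j+w)}
\end{equation}
is holomorphic and zero-free. There are positive variables $I_\varphi,R_\varphi$
with $\E[I_\varphi^{w-1}]=\Gamma(w)/W_\varphi(w)$ and
$\E[R_\varphi^{w-1}]=W_\varphi(w)$. See \cite{BY} and \cite[Section 4]{PS}.
\item By \cite[Theorem 1.1]{LPS}, for $-1<\Re z<0$,
\begin{equation}\label{eq:M}
\M(z)=\frac{\Gamma(-z)}{\phi'(0^+)W_\phi(-z)}\times
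\frac{\phi_+(0)\Gamma(1+z)W_{\phi_+}(-z)}{W_{\phi_-}(1+z)}.
\end{equation}
Both factors are bounded on vertical lines. By \cite[Theorem 2.3]{PS}, the first
(resp.\ second) decays along them faster than any power if $\N_\phi=\infty$
(resp.\ $\N_\Psi=\infty$).
\item The supremum $S$ has abscissa $\fc$ and $\M_S(z)=\phi_+(0)/\phi_+(-z)$. The
Wiener--Hopf factorization extends to $0\le\Re z\le\fc$, and $\M_S(a)<\infty$ for
a given $a>0$ if and only if $\Psi(a)<0$. These are standard consequences of
fluctuation theory, see \cite[Chapter VI]{Bertoin}.
\end{enumerate}

\subsection{A factorization of the extinction time}

For $\phi(z)=z$, the next proposition reduces to the three-term factorization of
Arista and Rivero \cite{AR}. Put $H_0=S+U_0$.

\begin{prop}\label{prop:fact}
There is a variable $Z_0$ with $L\stackrel{(d)}{=}H_0+Z_0$ such that $\M_{Z_0}$ is
finite on $(-1,\gamma+1)$. In particular $L$ has abscissa $\gamma$. Moreover,
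\begin{align}
\M_{Z_0}(z)&=\frac{\phi'(0^+)}{\phi_+(0)}\frac{z}{\phi_-(z)}\M(z-1),
&&0<\Re z<\gamma+1,\label{eq:rec0}\\
\M(z)&=\frac{\phi(-z)}{\Psi(z)}\M(z-1),&&0<\Re z<\gamma.\label{eq:rec}
\end{align}
If $\gamma<\infty$, then $Z_0\stackrel{(d)}{=}U_1+\dots+U_{r-1}+Z$, so that
$L\stackrel{(d)}{=}H+Z$, where
\begin{equation}\label{eq:MZ}
\M_Z(z)=\frac{W_\phi(r)\Gamma(r-z)}{\Gamma(r)W_\phi(r-z)}\,
\frac{\Gamma(1+z)W_{\phi_+}(1-z)}{W_{\phi_-}(1+z)}
\end{equation}
is finite on $(-1,\gamma+1)$ and has no zero on $\gamma+i\R$. Under \eqref{eq:Z},
$\M_{Z_0}$ has no zero on this line either.
\end{prop}

\begin{proof}
Let $Z_0=\log I_{\phi_-}-\log I_\phi-\log R_{\phi_+}$. By (a), $\M_{Z_0}$ is given
for $|\Re z|<1$ by \eqref{eq:MZ} with $r$ replaced by $1$. We have
\begin{equation}\label{eq:steps}
\M_{U_j}(z)=\frac{j}{\phi(j)}\frac{\phi(j-z)}{j-z},\quad
\frac{\Gamma(w)}{W_\phi(w)}=\frac{\phi(w)}{w}\frac{\Gamma(w+1)}{W_\phi(w+1)},\quad
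W_{\phi_+}(w)=\frac{W_{\phi_+}(w+1)}{\phi_+(w)}.
\end{equation}
Hence \eqref{eq:M} reads $\M=\M_S\M_{U_0}\M_{Z_0}$, which is the first identity in
law. By \eqref{eq:steps}, $\Gamma/W_\phi$ is holomorphic on $\Re w>-\fa$. Also,
$W_{\phi_+}$ is holomorphic and zero-free on $\Re w>-\fc$, since
$\Re\phi_+(w)\ge\phi_+(\Re w)>0$ there. Thus $\M_{Z_0}$ extends holomorphically to
$-1<\Re z<\gamma+1$. The Laplace transform of a positive measure is singular at
its abscissa of convergence, so $\M_{Z_0}$ converges on this strip. Comparing its
expression with \eqref{eq:M} gives \eqref{eq:rec0}, and multiplying by
$\M_{H_0}(z)$ gives \eqref{eq:rec}.

Define $Z$ as $Z_0$, but with the law of $I_\phi$ biased by $I_\phi^{r-1}$. This
gives \eqref{eq:MZ}, and the second identity in law and the finiteness of $\M_Z$
follow from \eqref{eq:steps}. Let $\Re z=\gamma$. If $\gamma<r$, no factor in
\eqref{eq:MZ} vanishes. If $\gamma=r$, we also need $\phi(ib)\ne0$ for $b\neq0$.
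Now $\phi(ib)=0$ would force $\vartheta$ to be carried by $(2\pi/b)\mathbb Z$,
hence to be finite, and then $\dd=0$. This contradicts $\phi(\infty)=\infty$. The
last claim follows from the expression of $\M_{U_j}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

When $\N<\infty$, the decay rate of $\M_{Z_0}$ is not enough for our purpose. We
also need its logarithmic derivative, and a lower bound with no loss in the
exponent.

\begin{lem}\label{lem:G}
Let $\rho\ge0$ be a function on $(0,\infty)$ such that $e^{-c_0y}\rho(y)$ is
non-increasing for some $c_0\ge0$ and $\nu=\rho(0^+)<\infty$. Suppose that
$\hat\rho(w)=\int_0^\infty e^{-wy}\rho(y)dy$ converges for $\Re w>w_0$, where
$w_0\le0$, and put
\[
G(w)=\prod_{j\ge0}\frac{1+\hat\rho(w+j)}{1+\hat\rho(1+j)}.
\]
Fix $a>w_0$ and $\eps>0$. For $w=a+ib$ with $|b|$ large, we have
$\hat\rho(w)=O(1/|b|)$ and
\[
c|b|^{-\nu}\le|G(w)|\le C|b|^{-\nu+\eps},\qquad|G'(w)|\le C|G(w)|/|b|.
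\]
\end{lem}

\begin{proof}
The measure $d\rho$ on $(0,\infty)$ is $c_0\rho(y)dy$ minus a positive measure.
Integration by parts therefore shows that $\int e^{-a'y}|d\rho|(y)<\infty$ for all
$a'>w_0$, and that
\[
\hat\rho(w)=\frac1w\Big(\nu+\int e^{-wy}d\rho(y)\Big),\qquad
\hat\rho'(w)=-\frac{\hat\rho(w)}{w}-\frac1w\int ye^{-wy}d\rho(y).
\]
Thus $|\hat\rho(w+j)|\le C/|w+j|$ and
\[
\sum_{j\ge0}|\hat\rho'(w+j)|\le\sum_{j\ge0}\frac{C}{|w+j|^2}
+\frac1{|b|}\int\frac{ye^{-ay}}{1-e^{-y}}|d\rho|(y)\le\frac C{|b|}.
\]
The same bounds show that the product converges locally uniformly. For $|b|$ large
none of its factors vanishes, $G'/G=O(1/|b|)$, and
\[
\frac{G'(w)}{G(w)}=\sum_{j\ge0}\hat\rho'(w+j)+O(b^{-2})
=-\int_0^\infty e^{-iby}\sigma(y)dy+O(b^{-2}),\qquad
\sigma(y)=\frac{ye^{-ay}\rho(y)}{1-e^{-y}}.
\]
The function $\sigma$ is integrable and of bounded variation, $\sigma(0^+)=\nu$,
and $d\sigma\le C\,dy$ on $(0,1)$. By symmetry we may take $b>0$. Then
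\[
\frac{\partial}{\partial b}\log|G(w)|=-\int_0^\infty\sin(by)\sigma(y)dy+O(b^{-2})
=-\frac\nu b-\int\frac{\cos(by)}{b}d\sigma(y)+O(b^{-2}).
\]
For fixed $b_0\ge1$ we have
$\int_{b_0}^b\cos(uy)du/u=\log^+(b\wedge y^{-1})+O(1)$, uniformly in $y>0$ and
$b\ge b_0$. Hence
\[
\log|G(w)|=-\nu\log b-\int_{(0,1)}\log(b\wedge y^{-1})\,d\sigma(y)+O(1).
\]
The last integral is bounded above because $d\sigma\le C\,dy$, and it is
$o(\log b)$ by dominated convergence.
\end{proof}

\begin{lem}\label{lem:K}
Let $\N<\infty$, $y_*=\log(\dd/\delta)$ and $\K(z)=e^{-y_*z}\M_{Z_0}(z)$.
\begin{enumerate}[1)]
\item For $a\in(-1,\gamma+1)$, $\eps>0$ and $z=a+ib$ with $|b|$ large,
\begin{equation}\label{eq:K}
c|b|^{-\N}\le|\K(z)|\le C|b|^{-\N+\eps},\qquad|\K'(z)|\le C|\K(z)|/|b|.
\end{equation}
\item The law of $H_0$ is $p\delta_0+h(y)dy$, with $p>0$ and
$h(y)\le C\overline{H_0}(y-1)$. For $a<\gamma$, we have
$\M_{H_0}(a+ib)=p+O(1/|b|)$.
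\end{enumerate}
\end{lem}

\begin{proof}
If $\N_\Psi=0$ then $S=0$. Otherwise, conditioning on the first jump or killing of
$\xi$ gives $S\stackrel{(d)}{=}(S'+J-\mathbf e)^+$. Here $S'$ is a copy of $S$,
$\mathbf e$ is exponential with rate $\N_\Psi$, and $J$ has a law proportional to
$\Pi+q\delta_{-\infty}$. So $\P(S=0)>0$, and on $(0,\infty)$ the variable $S$ has
the density
\[
s(y)=\N_\Psi\,\E\big[e^{-\N_\Psi(S'+J-y)};\ S'+J>y\big].
\]
It is bounded and $e^{-\N_\Psi y}s(y)$ is non-increasing, whence
$s(y)\le C\overline S(y-1)$. The bounded non-increasing density of $U_0$ on
$(0,\infty)$ satisfies the analogous inequality, and $\P(U_0=0)>0$. The bound on
$h$ follows by convolution.

Put $\rho_1=\vb/\dd$ and $\rho_3=s/\P(S=0)$, and normalize the Wiener--Hopf
factors by $\phi_+(0)=\P(S=0)$. Then
\[
\phi(w)=\dd w(1+\hat\rho_1(w)),\qquad1/\phi_+(w)=1+\hat\rho_3(w).
\]
In particular $\M_{H_0}(z)=p(1+\hat\rho_1(-z))(1+\hat\rho_3(-z))$, which completes
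item 2). For $z\in i\R$,
\[
\phi_-(z)=\Big(\delta z+\delta\N_\Psi-\int e^{zy}\Pi(dy)\Big)(1+\hat\rho_3(-z)),
\qquad z\hat\rho_3(-z)=-\rho_3(0^+)-\int e^{zy}d\rho_3(y).
\]
So $\phi_-(z)-\delta z-\delta(\N_\Psi-\rho_3(0^+))$ is the Fourier transform of a
finite signed measure with no atom at $0$. By uniqueness in the
L\'evy--Khintchine formula, $\phi_-$ has drift $\delta$ and a finite L\'evy measure
$\vartheta_-$, with
$\phi_-(0)+\vartheta_-(0,\infty)=\delta(\N_\Psi-\rho_3(0^+))$. In other words,
\[
\phi_-(w)=\delta w(1+\hat\rho_2(w)),\qquad
\rho_2(y)=\frac{\phi_-(0)+\vartheta_-(y,\infty)}{\delta},\qquad
\sum_{i=1}^3\rho_i(0^+)=\N.
\]
Let $G_i$ be associated with $\rho_i$ as in Lemma \ref{lem:G}. By \eqref{eq:W},
\[
\frac{\Gamma(w)}{W_\phi(w)}=\dd^{1-w}G_1(w),\qquad
\frac{\Gamma(w)}{W_{\phi_-}(w)}=\delta^{1-w}G_2(w),\qquad W_{\phi_+}(w)=G_3(w).
\]
Hence $\K(z)=G_1(1-z)G_2(1+z)G_3(1-z)$. Lemma \ref{lem:G}, with $w_0=-\gamma$ for
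$G_1,G_3$ and $w_0=0$ for $G_2$, yields \eqref{eq:K}.
\end{proof}

\begin{lem}\label{lem:kappa}
The variable $Z_0$ has a density $\kappa$. Let $0\le n<\N$ be an integer and let
$a\in(-1,\gamma+1)\setminus\mathbb Z$.
\begin{enumerate}[1)]
\item If $\N=\infty$, then $\kappa$ is smooth and $|\kappa^{(n)}(y)|\le Ce^{-ay}$
on $\R$.
\item If $\N<\infty$, then $\kappa$ is of class $\mathtt C^n$ on
$\R\setminus\{y_*\}$, and the same bound holds for $|y-y_*|\ge1$. The function
$\kappa^{(n)}$ is integrable and is the $n$th distributional derivative of
$\kappa$. If $n\ge1$, then $\kappa\in\mathtt C^{n-1}(\R)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\N=\infty$. On a vertical line in $-1<\Re z<0$ we have
$|\phi(-z)|\ge\phi(-\Re z)>0$, so $1/\M_{H_0}(z)=O(|z|^2)$. By (b),
$\M_{Z_0}=\M/\M_{H_0}$ decays there faster than any power. On a vertical line in
$0<\Re z<\gamma+1$, \eqref{eq:rec0} gives $|\M_{Z_0}(z)|\le C|z||\M_{Z_0}(z-1)|$.
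The rapid decay thus extends to $\Re z=a$, and Fourier inversion gives item 1).

Let $\N<\infty$. The function $\K'$ is the transform of the signed measure
$y\,\P(Z_0-y_*\in dy)$, and $\K'(a+ib)=O(|b|^{-\N-1+\eps})$ by \eqref{eq:K}. By
Fourier inversion, this measure has a density $u\in\mathtt C^n(\R)$ such that
$e^{ay}u^{(j)}(y)$ is bounded for $j\le n$ and $u^{(n)}$ is locally H\"older of
some order $\eta>0$. Since $\K(ib)\to0$, $Z_0$ has no atom. It therefore has the
density $\kappa(y_*+y)=u(y)/y$, which gives the claims away from $y_*$.

Integrability of $\kappa$ forces $u(0)=0$, and this settles the case $n=0$. If
$n\ge1$, then $\kappa(y_*+y)=\int_0^1u'(vy)dv$ is of class $\mathtt C^{n-1}$.
Differentiating $y\kappa(y_*+y)=u(y)$, we get for $y\ne0$
\[
\kappa^{(n)}(y_*+y)=\frac ny\int_0^1v^{n-1}\big(u^{(n)}(y)-u^{(n)}(vy)\big)dv,
\]
which is $O(|y|^{\eta-1})$ as $y\to0$. So $\kappa^{(n)}$ is integrable and
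$\kappa^{(n-1)}$ is absolutely continuous.
\end{proof}

\subsubsection{End of the proof of Theorem \ref{thm1}}

By Proposition \ref{prop:fact}, $L$ has the density $g(y)=\E[\kappa(y-H_0)]$, and
$f(t)=\beta t^{-1}g(\beta\log t-\alpha\log x)$. The point $t_*$ corresponds to
$y_*$. If $\N=\infty$, then $g$ is smooth by Lemma \ref{lem:kappa}. Let
$\N<\infty$. For $n<\N$,
\begin{equation}\label{eq:g}
g^{(n)}=p\kappa^{(n)}+\kappa^{(n)}*h\qquad\text{on }\R\setminus\{y_*\},
\end{equation}
and $\kappa*h\in\mathtt C^n(\R)$ because $\kappa^{(n)}$ is integrable and $h$ is
bounded. This proves item 1).

For the other items we use a test of local regularity. Let $F$ be integrable, put
$\widetilde F(b)=\int e^{iby}F(y)dy$, and let $\zeta$ be smooth with compact
support in $(0,\infty)$. If $F$ is of class $\mathtt C^k$ near $y_1$, then, as
$R\to\infty$,
\begin{equation}\label{eq:test}
\int\widetilde F(Rv)e^{-iRvy_1}\zeta(v)dv
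=\int F(y_1+y)\widetilde\zeta(Ry)dy=o(R^{-k-1}).
\end{equation}
Indeed, $\widetilde\zeta$ is a Schwartz function whose moments all vanish, so we
may subtract from $F$ its Taylor polynomial of degree $k$. We take $\zeta\ge0$ with
integral $1$ and support in $[1,1+\eps]$. Given $a'\in(-1,\gamma+1)$, the bound on
$\K'$ in \eqref{eq:K} shows that, for $\eps$ small and $R$ large, the functions
\[
Q_R(v)=\K(a'+iRv)/\K(a'+iR)
\]
are bounded in $\mathtt C^1[1,1+\eps]$ and have real part at least $1/2$.

Suppose that $g$ is $\mathtt C^{\lceil\N\rceil-1}$ near $y_*$. Then so is $\kappa$,
since $g=p\kappa+\kappa*h$. Apply \eqref{eq:test} to $F=\kappa(y_*+\cdot)$, with
$y_1=0$ and $a'=0$. The left-hand side has modulus at least
$|\K(iR)|/2\ge cR^{-\N}$, while the right-hand side is $o(R^{-\lceil\N\rceil})$.
This contradiction proves item 2).

For item 3), fix $a\in(0,\gamma)$, and write $z=a+ib$ and
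$\mu=\Pi/\delta+\vartheta/\dd$. Then
\[
\frac\delta\dd\frac{\phi(-z)}{\Psi(z)}-1
=\frac1{ib}\Big(\int e^{zy}\mu(dy)-\N+O(1/|b|)\Big).
\]
Let $F(y)=e^{ay}(1-e^{-y})g(y_*+y)$. By \eqref{eq:rec} and Lemma \ref{lem:K},
\[
\widetilde F(b)=e^{-y_*z}\M(z)-e^{-y_*(z-1)}\M(z-1)
=\frac{p\K(z-1)}{ib}\Big(\int e^{zy}\mu(dy)-\N+O(1/|b|)\Big).
\]
Take $a'=a-1$. The integral $\int Q_R(v)v^{-1}\zeta(v)e^{iRv(y-y_1)}dv$ is bounded
uniformly in $y$ and $R$. Integration by parts shows that it tends to $0$ for each
$y\ne y_1$, in particular for $y=0$. By dominated convergence, the left-hand side
of \eqref{eq:test} equals
\[
\frac{p\K(a-1+iR)}{iR}
\Big(e^{ay_1}\mu(\{y_1\})\int Q_R(v)\zeta(v)\frac{dv}v+o(1)\Big).
\]
Its modulus is at least $cR^{-\N-1}$, so \eqref{eq:test} fails for
$k=\lceil\N\rceil$. Hence $g$ is not $\mathtt C^{\lceil\N\rceil}$ near $y_*+y_1$.
\qed

\subsection{Proof of Theorem \ref{thm2}}

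Let $\ell$ be a bounded, positive, non-increasing function on $\R$ such that
\begin{equation}\label{eq:class}
\lim_{y\to\infty}\ell(y+u)/\ell(y)=e^{-\gamma u},\qquad u\in\R.
\end{equation}
For each $\eps>0$, Potter's bound \cite[Theorem 1.5.6]{BGT} gives
\begin{equation}\label{eq:potter}
\ell(y-v)\le C\omega(v)\ell(y),\qquad\omega(v)=1+e^{(\gamma+\eps)v},\qquad y,v\in\R.
\end{equation}
One may take $\eps=0$ if $\ell(y)\sim ce^{-\gamma y}$. The next lemma is a version
of Breiman's lemma \cite{Breiman} and of its converse, due to Jacobsen, Mikosch,
Rosi\'nski and Samorodnitsky \cite{JMRS}. We include a proof because we need the
boundary cases $\gamma=0$ and $\eps=0$.

\begin{lem}\label{lem:breiman}
Let $A,B$ be independent, and assume \eqref{eq:class}, \eqref{eq:potter} and
$\E[\omega(B)]<\infty$. If $\overline A\sim\ell$, then
$\overline{A+B}\sim\M_B(\gamma)\ell$. The converse holds if $\M_B$ has no zero on
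$\gamma+i\R$.
\end{lem}

\begin{proof}
The direct part follows by dominated convergence from
$\overline{A+B}(y)=\E[\overline A(y-B)]$. For the converse, the inequality
$\overline A(y)\P(B>-u)\le\overline{A+B}(y-u)$ gives $\overline A\le C\ell$. By
Helly's theorem, any sequence tending to infinity has a subsequence $(y_i)$ along
which $\overline A(y_i+u)/\ell(y_i)$ converges, off a countable set, to a monotone
function $\Phi(u)\le Ce^{-\gamma u}$. Dominated convergence yields
$\E[\Phi(u-B)]=\M_B(\gamma)e^{-\gamma u}$ for almost all $u$. So the bounded
function $e^{\gamma u}\Phi(u)-1$ is annihilated by convolution with
$e^{\gamma v}\P(B\in dv)$. Convolving this measure with a Gaussian density gives an
integrable function whose Fourier transform has no zero. By Wiener's theorem,
$\Phi(u)=e^{-\gamma u}$ almost everywhere, and by monotonicity
$\overline A(y_i)/\ell(y_i)\to1$.
\end{proof}

\subsubsection{End of the proof of Theorem \ref{thm2}}

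\emph{Item 1).} The lower limit of $-y^{-1}\log\overline L(y)$ is $\gamma$, so we
may assume $\gamma<\infty$. For some $u$ we have
\begin{equation}\label{eq:lower}
\overline L(y-u)\ge c\,\overline{H_0}(y)\ge
c\max\big(\overline S(y),\overline{U_0}(y)\big),\qquad y\in\R.
\end{equation}
The strong Markov property gives
$\overline S(y+y')\ge\overline S(y)\overline S(y')$ for $y,y'\ge0$. By Fekete's
lemma, $-y^{-1}\log\overline S(y)$ converges, necessarily to $\fc$. This settles
the case $\fc\le\fa$.

Let $\fa<\fc$. If $-y^{-1}\log\overline{U_0}(y)$ converges, its limit is $\fa$, and
\eqref{eq:lower} applies again. If it does not converge, then
$\overline{U_0}(y_i)\le e^{-(\fa+\eps)y_i}$ for some $\eps>0$ and some
$y_i\to\infty$. Choose $\eta>0$ with $\M_{S+Z_0}(\fa+\eta)<\infty$, and $\theta>0$
with $\fa\theta<\eps$. Put $y=(1+\theta)y_i$. By Markov's inequality,
\[
\overline L(y)\le\overline{U_0}(y_i)
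+Ce^{-(\fa+\eta)y}\,\E\big[e^{(\fa+\eta)U_0};\,U_0\le y_i\big]
\le e^{-\fa y}\big(e^{-(\eps-\fa\theta)y_i}+e^{-\eta\theta y_i+o(y_i)}\big).
\]
So the upper limit of $-y^{-1}\log\overline L(y)$ exceeds $\gamma$.

\emph{Item 2).} If $\P_x(\T>t)$ is regularly varying, then $\gamma<\infty$. Both
$L$ and $H$ have abscissa $\gamma$. Hence regular variation of $\P_x(\T>t)$, resp.\
of $\P(e^H>t)$, means that $\overline L$, resp.\ $\overline H$, satisfies
\eqref{eq:class}. Proposition \ref{prop:fact} and Lemma \ref{lem:breiman}, with
$A=H$ and $B=Z$, give the equivalence, together with
$\overline L\sim\M_Z(\gamma)\overline H$. This is \eqref{eq:tail}. Under
\eqref{eq:Z}, the same argument applies to $A=H_0$ and $B=Z_0$.

\emph{Item 3).} Here $\overline{H_0}$ need not satisfy \eqref{eq:class}, by Remark
\ref{rem:Z}, so we argue by compactness. Take $\ell=\overline L$ and $\eps=1/2$ in
\eqref{eq:potter}. By \eqref{eq:lower}, $\overline{H_0}\le C\ell$. We claim that,
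for each integer $0\le j<\N$, the functions
\begin{equation}\label{eq:family}
u\mapsto g^{(j)}(y+u)/\ell(y),\qquad u\in[-1,1],
\end{equation}
are uniformly bounded and equicontinuous for $y$ large. We apply Lemma
\ref{lem:kappa} with $a=-1/2$ and with a non-integer $a\in(\gamma+1/2,\gamma+1)$.

If $\N=\infty$, then for every $j$
\[
|g^{(j)}(y)|\le\sum_{k\in\mathbb Z}\sup_{[k,k+1]}|\kappa^{(j)}|\;
\overline{H_0}(y-k-2)
\le C\ell(y)\sum_{k\in\mathbb Z}\omega(k)\sup_{[k,k+1]}|\kappa^{(j)}|\le C\ell(y).
\]
The bounds for $j$ and $j+1$ give the claim.

If $\N<\infty$, we use \eqref{eq:g}. Its first term is $o(\ell(y))$, because
$\ell(y)\ge ce^{-(\gamma+1/2)y}$ for $y\ge0$. For the second, Lemma \ref{lem:K}
gives $h\le C\ell$, and $\omega\kappa^{(j)}$ is integrable. Therefore
$|\kappa^{(j)}*h|\le C\ell$ and
\[
\big|\kappa^{(j)}*h(y+u)-\kappa^{(j)}*h(y+u')\big|
\le C\ell(y)\int\big|\kappa^{(j)}(v+u)-\kappa^{(j)}(v+u')\big|\,\omega(v)dv.
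\]
Translation is continuous in $L^1(\omega(v)dv)$, and the claim follows.

Let $n<\N$. Since $\ell'=-g$, the Arzel\`a--Ascoli theorem and \eqref{eq:class}
show that $\ell(y+u)/\ell(y)\to e^{-\gamma u}$ in $\mathtt C^{n+1}[-1,1]$. Hence,
as $t\to\infty$, the function $v\mapsto\P_x(\T>vt)/\P_x(\T>t)$ converges to
$v^{-\beta\gamma}$ in $\mathtt C^{n+1}$ near $v=1$. Taking $n+1$ derivatives at
$v=1$ gives \eqref{eq:der}. \qed

\subsection{Proof of Theorem \ref{thm3}}

Note first that $C_x=x^{\alpha\gamma}\M(\gamma-1)<\infty$.

\emph{Item 1).} We begin with the renewal argument behind Cram\'er's estimate
\cite{BD}. By (c), $e^{\gamma y}\P(S\in dy)/\phi_+(0)$ is the potential measure of
the unkilled subordinator with exponent $\phi_+(\cdot-\gamma)$. This subordinator
has mean $\Psi'(\gamma^-)/\phi_-(\gamma)$. It is not lattice, because $\gamma$ is
the only zero of $\Psi$ on $\gamma+i\R$. The key renewal theorem gives
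\[
e^{\gamma y}\overline S(y)\to
\frac{\phi_+(0)\phi_-(\gamma)}{\gamma\Psi'(\gamma^-)}.
\]
Let $Q(y)=e^{\gamma y}\,\overline{S+Z_0}(y)/\phi'(0^+)$. This function is
continuous, and $Q(y)\le C\min(1,e^{\gamma y})$. By Lemma \ref{lem:breiman} and
\eqref{eq:rec0}, it tends at $+\infty$ to
$Q_\infty=\M(\gamma-1)/\Psi'(\gamma^-)$. Setting $m=0$ on $(-\infty,0)$, we have
\[
\ell_0(y):=e^{\gamma y}\overline L(y)=\int_{[0,\infty)}Q(y-v)\,dm(v).
\]
Suppose that one of the functions $\ell_0$ and $m$, call it $\ell_1$, satisfies
$\ell_1(y+u)/\ell_1(y)\to1$ for all $u$. It suffices to prove that
$\ell_0\sim Q_\infty m$.

For $u$ large enough, $\ell_0(y+u)\ge Q_\infty m(y)/2$. In both cases, therefore,
$m(y)\le C\ell_1(y)$ for $y$ large, and by Potter's bound
$m(y+v)\le Ce^{\gamma v/2}\ell_1(y)$ for $v\ge0$. Any sequence tending to infinity
thus has a subsequence $(y_i)$ along which $m(y_i+v)/\ell_1(y_i)$ converges, off a
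countable set, to a bounded non-decreasing function $M(v)$. We split the integral
defining $\ell_0(y_i+u)$ at $y_i\pm v_0$, and let $i\to\infty$ and then
$v_0\to\infty$. The part above $y_i+v_0$ is at most
$Ce^{-\gamma v_0/2}\ell_1(y_i)$, and we get
\[
\lim_{i\to\infty}\frac{\ell_0(y_i+u)}{\ell_1(y_i)}
=Q_\infty M(-\infty)+\int_\R Q(u-v)\,dM(v),\qquad u\in\R.
\]
If $\ell_1=m$, then $M\equiv1$ and the limit is $Q_\infty$. If $\ell_1=\ell_0$, the
left-hand side is $1$ for all $u$. Letting $u\to\pm\infty$ then gives
$Q_\infty M(\pm\infty)=1$, so that $M\equiv1/Q_\infty$. In both cases
$\ell_0\sim Q_\infty m$.

\emph{Items 2) and 3).} In both items $\Psi(\gamma)<0$, so
$\M_S(z)=\phi_+(0)/\phi_+(-z)$ is finite and non-zero on $\gamma+i\R$. Apply Lemma
\ref{lem:breiman} with $A=U$ and $B=S+Z$, taking a small $\eps>0$ in item 2), and
$\eps=0$ in item 3). This gives the two equivalences. The direct part of the lemma
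also applies to $A=U_0$ and $B=S+Z_0$, and so does the converse under \eqref{eq:Z}.
As $\vb$ is monotone and $\gamma>0$, $\overline{U_0}$ satisfies \eqref{eq:class} if
and only if $\vb$ does, and then $\overline{U_0}\sim\vb/(\gamma\phi'(0^+))$.
Finally, \eqref{eq:rec0} gives
$\M_{S+Z_0}(\gamma)=\gamma\phi'(0^+)\M(\gamma-1)/|\Psi(\gamma)|$, whence
\eqref{eq:trap}.

\emph{Item 4).} Sufficiency follows from item 1). Conversely, suppose that
$\ell_0(y)\to c_1\in(0,\infty)$. Since
$\M(z)=z\int_\R e^{(z-\gamma)y}\ell_0(y)dy$ for $0<\Re z<\gamma$, we have
\begin{equation}\label{eq:abel}
\lim_{a\uparrow\gamma}(\gamma-a)\M(a+ib)=\gamma c_1\mathbb I_{\{b=0\}}.
\end{equation}
By \eqref{eq:rec}, $(\gamma-a)\phi(-a)/\Psi(a)$ then has a limit in $(0,\infty)$.
Now $-\phi(-a)\to\gamma m(\infty)$ and $-\Psi(a)/(\gamma-a)\to\Psi'(\gamma^-)$.
Since one of these two limits is finite, both are.

It remains to exclude that $\xi$ lives on $\tau\mathbb Z$, that is, to show that
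the time change cannot cancel all the lattice oscillations. Suppose that it does
live there, and put $b_k=2\pi k/\tau$ for $k\ge1$. Then $\M_S(a+ib_k)=\M_S(a)$, so
\eqref{eq:abel} gives $\M_{U+Z}(\gamma+ib_k)=0$. By Proposition \ref{prop:fact} and
\eqref{eq:steps}, for each $k$ there is an integer $0\le j<r$ with
$\phi(j-\gamma-ib_k)=0$.

If $\dd>0$, this is impossible for $k$ large, because $\phi(w)/w\to\dd$ along these
vertical lines by the Riemann--Lebesgue lemma. If $\dd=0$, then
$\vartheta(0,\tau)=\infty$ and, for all $0\le j<r$,
\[
\Re\phi(j-\gamma-ib_k)\ge-\gamma m(\infty)
+\int_{(0,\tau)}(1-\cos(b_ky))\,\vartheta(dy).
\]
For $y\in(0,\tau)$, the Ces\`aro means in $k$ of the integrand tend to $1$. By
Fatou's lemma the integral is unbounded in $k$, so the right-hand side is positive
for some $k$. This contradiction completes the proof. \qed

\end{document}
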